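\documentclass[11pt]{amsart} \textwidth=14.5cm \oddsidemargin=1cm \evensidemargin=1cm
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ff}{\mathtt{f}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\qU}{\mathbf{U}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tfg}{\T_{\ff\g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{{}_{\mathbb{A}}}

\title[A short proof of geometric Howe dualities]
{A short proof of the geometric Howe dualities of finite type}
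\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Xu proved that two quantum Schur algebras of arbitrary finite type with the same
minimal parabolic subgroups are each other's centralizers over $\Z[q,q^{-1}]$. We give a
direct proof, which writes down the inverse of the action map by transposing functions on
pairs of flags. It needs no Hecke algebra, Schur duality, semisimplicity or extension of
scalars. The same device, together with a sum of squares, proves their unconditional
duality over a field of rational functions. The double centralizer properties for quantum
general linear groups and for $\imath$quantum groups of type AIII/IV follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The basic example of Howe duality \cite{Ho89} says that $\mathfrak{gl}_m$ and
$\mathfrak{gl}_n$ generate each other's centralizers on
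$S^d(\mathbb{C}^m\otimes\mathbb{C}^n)$. Zhang \cite{Z03} quantized it by means of
coordinate algebras. A geometric approach starts from the work of Beilinson, Lusztig and
MacPherson \cite{BLM90}, in which the quantum Schur algebra consists of the invariant
functions on pairs of partial flags over a finite field. Grojnowski and Lusztig
\cite{GL92} realized Schur duality in this language. Wang \cite{W01} and Baumann
\cite{Ba07} realized Howe duality by allowing the two flags to have different numbers of
steps. Isotropic flags lead in the same way to $\imath$quantum groups \cite{BKLW18}, and
quantum Schur algebras were defined for all finite types by Luo and Wang \cite{LW22}.

\subsection{}
In \cite{LX22}, Luo and Xu considered two such algebras $\Sc_\ff$ and $\Sc_\g$ acting on a
bimodule $\Tfg$ of functions on pairs of flags. Their main general theorem
\cite[Theorem~2.5]{LX22} states that, over $\A=\Z[q,q^{-1}]$, each algebra maps
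isomorphically onto the centralizer of the other, provided the two underlying families of
parabolic subgroups have the same minimal members.

Their proof has three stages. First, the Schur duality of \cite{LW22} identifies $\Sc_\ff$
and $\Sc_\g$ with endomorphism algebras of modules over the Hecke algebra. Next, split
semisimplicity of the generic Hecke algebra yields a multiplicity-free decomposition of
$\Tfg$ over a field of rational functions, and hence a double centralizer theorem over
that field \cite[Theorem~2.4]{LX22}. Finally, a computation with Bruhat cells removes the
denominators. The later mirabolic analogue \cite{FMZ24} also rests on a Schur duality and
semisimplicity. Affine analogues have been obtained in equivariant K-theory
\cite{LXY24,LXY26}.

\subsection{}
We prove the theorem of Luo and Xu, in its original generality, without any representation
theory (see Theorem~\ref{integral}). The point is that the transpose $y^t$ of an element
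$y\in\Tfg$ can be convolved with $\Tfg$ on either side, with values in $\Sc_\ff$ or in
$\Sc_\g$. As a result, an $\Sc_\g$-linear endomorphism $\tau$ of $\Tfg$ is convolution
with the explicit element
\begin{equation}\label{inverse}
\sum_{\nu} c_\nu^{-1}\,\tau(u_\nu)*u_\nu^t\in\Sc_\ff .
\end{equation}
Here $u_\nu$ is the graph of a projection between two flag varieties, $c_\nu$ counts the
points of a fibre, and the division is exact. Thus the first two stages above disappear,
and the third reduces to the fact that pulling back a function along a surjection does not
change its set of values. The only input is the definition of the convolution product.

The duality over the field of rational functions is no longer needed for this. Since it
holds with no hypothesis on the parabolic subgroups, we give it an equally elementary
proof (see Theorem~\ref{generic}). It implies the double centralizer theorems for quantum
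and $\imath$quantum groups \cite[Theorems~3.3 and~4.3]{LX22} (see
Corollary~\ref{groups}). The other topics of \cite{LX22}, namely canonical bases, the
comparison with coordinate (co)algebras and the highest weights of the constituents, are
not treated here.

\subsection{}
The ingredients have familiar origins. Testing injectivity and divisibility against
$u_\nu$ is the idea of the last stage of Luo and Xu's proof, and Lemma~\ref{graph}(1)
below is a sharper form of \cite[Corollary~2.2]{LX22}. Pouchin \cite[\S2]{Po09} used such
projections in a direct proof of Schur duality, in the situation where the complete flag
variety occurs on both sides. Lemma~\ref{graph}(2) is the usual relation between transfer
and restriction. Identity \eqref{key} is the associativity law of a Morita context, and
using it to compute endomorphisms is standard in Morita theory (cf.~\cite[\S18]{La99}).
That theory does not give the integral theorem as it stands, because the $c_\nu$ need not
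be units. Lastly, the operator inverted in the proof of Theorem~\ref{generic} is an
algebraic version of the frame operator of a Hilbert $C^*$-module (cf.~\cite{FL02}). The
contribution of this note is to observe that these elementary facts suffice for both
dualities.

\subsection{}
Section~\ref{sec:general} recalls the convolution product and proves the two dualities
for arbitrary finite type. Section~\ref{sec:classical} passes to quantum groups and
$\imath$quantum groups.

\section{Howe dualities for arbitrary finite type}\label{sec:general}

\subsection{Flag varieties}
We work in the setting of \cite[\S2]{LX22}. Fix a split connected reductive group over
$\Z$, with a split maximal torus and a Borel subgroup containing it. Let $W$ be the Weyl
group. Let $X_\ff$ and $X_\g$ be finite $W$-stable sets of weights, and write
$\Lambda_\ff$ and $\Lambda_\g$ for their sets of $W$-orbits. The stabilizer of the
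anti-dominant weight in an orbit $\gamma$ is a standard parabolic subgroup
$W_\gamma\subset W$. Only the two finite families of subgroups
$(W_\gamma)_{\gamma\in\Lambda_\ff}$ and $(W_\gamma)_{\gamma\in\Lambda_\g}$ will matter.

For a prime power $\q$, let $G\supset B$ be the groups of $\F_\q$-points of the reductive
group and of its Borel subgroup. Put
\[
P_\gamma=BW_\gamma B,\qquad \sF_\gamma=G/P_\gamma,\qquad
\sF_\ff=\bigsqcup_{\gamma\in\Lambda_\ff}\sF_\gamma,\qquad
\sF_\g=\bigsqcup_{\gamma\in\Lambda_\g}\sF_\gamma .
\]
By the Bruhat decomposition, sending $w$ to the orbit of $(P_\gamma,wP_\nu)$ identifies
$W_\gamma\backslash W/W_\nu$ with the set of $G$-orbits in $\sF_\gamma\times\sF_\nu$.
Also, $P_\mu\subset P_\nu$ if and only if $W_\mu\subset W_\nu$. So neither the set of
orbits nor these inclusions depend on $\q$.

\subsection{Convolution and transposition}
Let $\A=\Z[q,q^{-1}]$, and let $\T_{\gamma\nu}$ be the module of $G$-invariant
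$\A$-valued functions on $\sF_\gamma\times\sF_\nu$. Writing $x(w)=x(P_\gamma,wP_\nu)$, we
view it as the free $\A$-module of functions on $W_\gamma\backslash W/W_\nu$, which is the
same for all $\q$.

The substitution $q=\q^{-1/2}$ turns $x\in\T_{\gamma\nu}$ into a real matrix $x_\q$, with
rows indexed by $\sF_\gamma$ and columns by $\sF_\nu$. \emph{Convolution} is the
$\A$-bilinear product $\T_{\gamma\nu}\times\T_{\nu\mu}\to\T_{\gamma\mu}$ characterized by
\begin{equation}\label{conv}
(x*y)_\q=x_\q\,y_\q\qquad\text{for all prime powers }\q .
\end{equation}
Its existence, that is, the polynomial dependence of the structure constants on $\q$, is
part of the definition of the quantum Schur algebra of $X_\ff\cup X_\g$ (see
\cite{BLM90} and \cite[\S4]{LW22}). The \emph{transpose} of $x\in\T_{\gamma\nu}$ is the
element $x^t\in\T_{\nu\gamma}$ given by $x^t(w)=x(w^{-1})$. Since $(wP_\nu,P_\gamma)$ and
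$(P_\nu,w^{-1}P_\gamma)$ lie in the same orbit, $(x^t)_\q$ is the transpose of the matrix
$x_\q$.

A nonzero Laurent polynomial has finitely many roots, so identities may be checked on the
matrices $x_\q$. In particular, convolution is associative, $(x*y)^t=y^t*x^t$, and the
characteristic function $e_\gamma\in\T_{\gamma\gamma}$ of the diagonal acts as an
identity.

For $\mathtt{a},\mathtt{b}\in\{\ff,\g\}$, put
\[
\T_{\mathtt{ab}}=\bigoplus_{\gamma\in\Lambda_\mathtt{a},\ \nu\in\Lambda_\mathtt{b}}
\T_{\gamma\nu},\qquad \Sc_\ff=\T_{\ff\ff},\qquad \Sc_\g=\T_{\g\g}.
\]
Their elements are multiplied and transposed as block matrices. Then $\Sc_\ff$ and
$\Sc_\g$ are the \emph{quantum Schur algebras}, the unit of $\Sc_\ff$ is
$\sum_{\nu\in\Lambda_\ff}e_\nu$, and $\Tfg$ is an $(\Sc_\ff,\Sc_\g)$-bimodule. Left and
right convolution give algebra homomorphisms
\[
\Phi:\Sc_\ff\longrightarrow\End_{\Sc_\g}(\Tfg),\qquad
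\Psi:\Sc_\g^{op}\longrightarrow\End_{\Sc_\ff}(\Tfg).
\]
Transposition identifies the map $\Psi$ for the pair $(\ff,\g)$ with the map $\Phi$ for
the pair $(\g,\ff)$. As the hypotheses of both theorems below are symmetric in $\ff$ and
$\g$, it will be enough to treat $\Phi$.

For $x,y,z\in\Tfg$ we have $x*y^t\in\Sc_\ff$ and $y^t*z\in\Sc_\g$. Because of the latter,
every $\tau\in\End_{\Sc_\g}(\Tfg)$ satisfies
\begin{equation}\label{key}
\tau\big((x*y^t)*z\big)=\big(\tau(x)*y^t\big)*z .
\end{equation}

\begin{lem}\label{graph}
Suppose $P_\mu\subset P_\nu$, and let $u\in\T_{\nu\mu}$ be the characteristic function of
the orbit of $(P_\nu,P_\mu)$. Then
\begin{itemize}
\item[(1)] $(\phi*u)(w)=\phi(w)$ for all $\phi\in\T_{\gamma\nu}$ and $w\in W$;
\item[(2)] $u*u^t=c\,e_\nu$ for some nonzero $c\in\A$.
\end{itemize}
\end{lem}
\begin{proof}
The orbit is $\{(\pi(\mathfrak{f}),\mathfrak{f})\mid\mathfrak{f}\in\sF_\mu\}$, where
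$\pi:\sF_\mu\to\sF_\nu$ is the projection $gP_\mu\mapsto gP_\nu$. Hence
\[
(\phi_\q u_\q)(P_\gamma,wP_\mu)=\phi_\q(P_\gamma,wP_\nu),\qquad
(u_\q u_\q^t)(\mathfrak{f},\mathfrak{f}')
=|\pi^{-1}(\mathfrak{f})\cap\pi^{-1}(\mathfrak{f}')|
=[P_\nu:P_\mu]\,\delta_{\mathfrak{f},\mathfrak{f}'}.
\]
The first formula gives (1), and the second gives (2) with $c=(u*u^t)(1)$.
\end{proof}

\subsection{The duality over $\Z[q,q^{-1}]$}
Let $\M_\ff$ be the set of members of $\{P_\gamma\mid\gamma\in\Lambda_\ff\}$ that are
minimal under inclusion, and define $\M_\g$ likewise. The following is
\cite[Theorem~2.5]{LX22}.

\begin{thm}\label{integral}
Assume $\M_\ff=\M_\g$. Then $\Phi$ and $\Psi$ are isomorphisms of $\A$-algebras:
\[
\Sc_\ff\cong\End_{\Sc_\g}(\Tfg),\qquad \Sc_\g^{op}\cong\End_{\Sc_\ff}(\Tfg).
\]
\end{thm}
\begin{proof}
For each $\nu\in\Lambda_\ff$, the hypothesis lets us choose $\mu\in\Lambda_\g$ with
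$P_\mu\subset P_\nu$. Let $u_\nu\in\T_{\nu\mu}\subset\Tfg$ and $c_\nu\neq0$ be as in
Lemma~\ref{graph}. By part (1) of the lemma, for $\phi\in\Sc_\ff$ every value of the
$\nu$-th block column of $\phi$ is a value of $\phi*u_\nu$. Therefore $\Phi$ is injective.

Let $\tau\in\End_{\Sc_\g}(\Tfg)$. The element $\psi_\nu=\tau(u_\nu)*u_\nu^t\in\Sc_\ff$ is
supported in the $\nu$-th block column. By \eqref{key} and Lemma~\ref{graph}(2),
\begin{equation}\label{psi}
\psi_\nu*z=c_\nu\,\tau(e_\nu*z)\qquad\text{for all }z\in\Tfg .
\end{equation}
Taking $z=u_\nu$ shows that $c_\nu$ divides every value of $\psi_\nu*u_\nu$, hence every
value of $\psi_\nu$. So $\psi_\nu=c_\nu\phi_\nu$ with $\phi_\nu\in\Sc_\ff$. Since $\Tfg$
is free over $\A$, we may cancel $c_\nu$ in \eqref{psi} to get
$\phi_\nu*z=\tau(e_\nu*z)$. Summing over $\nu\in\Lambda_\ff$ gives
$\tau=\Phi(\sum_\nu\phi_\nu)$. Thus $\Phi$ is surjective, with inverse \eqref{inverse}.
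The assertion for $\Psi$ follows by transposition.
\end{proof}

\begin{rem}
For $\Phi$ alone, the proof needs only that each $P_\nu$ $(\nu\in\Lambda_\ff)$ contains
some $P_\mu$ $(\mu\in\Lambda_\g)$. This one-sided condition also appears in the affine
setting of \cite[\S7.4]{LXY24}. Moreover, the proof works unchanged after base change to
any commutative $\A$-algebra in which the elements
\[
c_\nu=\sum_{w\in W_\nu}q^{-2\ell(w)}\Big/\sum_{w\in W_\mu}q^{-2\ell(w)}\ \in\A
\]
are not zero divisors. Examples are $\Z$ with $q=1$, and every field in which the $c_\nu$
are nonzero, whether or not the Hecke algebra is semisimple over it.
\end{rem}

\begin{rem}
Some hypothesis is necessary over $\A$. Take $G=\mathrm{GL}_2$,
$\sF_\ff=\mathrm{pt}\sqcup\mathbb{P}^1$ and $\sF_\g=\mathrm{pt}$. Then $\Sc_\g=\A$, and
$\Tfg$ is free on the characteristic functions $x_0$ of $\mathrm{pt}$ and $x_1$ of
$\mathbb{P}^1$. For every $\phi\in\Sc_\ff$, the coefficient of $x_0$ in $\phi*x_1$ is a
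multiple of $1+q^{-2}$. So $\Phi$ is not surjective.
\end{rem}

\subsection{The duality over $\K(q)$}
Let $\mathbb{A}=\K(q)$ for a field $\K$ of characteristic $0$. A left subscript
$\mathbb{A}$ indicates extension of scalars from $\A$ to $\mathbb{A}$. Identity
\eqref{key} holds over $\mathbb{A}$ for the same reason as over $\A$. The following is
\cite[Theorem~2.4]{LX22}.

\begin{thm}\label{generic}
For arbitrary $X_\ff$ and $X_\g$, we have
\[
\bA\Phi(\bA\Sc_\ff)=\End_{\bA\Sc_\g}(\bA\Tfg),\qquad
\bA\Psi(\bA\Sc_\g)=\End_{\bA\Sc_\ff}(\bA\Tfg).
\]
\end{thm}
\begin{proof}
Let $x_1,\ldots,x_r$ be the basis of $\Tfg$ formed by the characteristic functions of the
orbits, and put $s=\sum_i x_i*x_i^t\in\Sc_\ff$. We claim that $\det\Phi(s)\in\A$ is
nonzero. Fix a prime power $\q$ and write $M_i=(x_i)_\q$. These matrices form a basis of
the space of $G$-invariant real matrices on $\sF_\ff\times\sF_\g$. By \eqref{conv}, it is
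enough to show that left multiplication by $s_\q$ is injective on this space. If $Y$ lies
in the kernel, then
\[
0=\mathrm{tr}(Y^ts_\q Y)=\sum_i\mathrm{tr}\big((M_i^tY)^t(M_i^tY)\big).
\]
The right side is the sum of the squares of all entries of all $M_i^tY$, so $M_i^tY=0$ for
each $i$. As $Y$ is a linear combination of the $M_i$, we get $Y^tY=0$ and hence $Y=0$.
This proves the claim.

Since $\A\subset\mathbb{A}$, the map $\bA\Phi(s)$ is therefore an automorphism of the
$\bA\Sc_\g$-module $\bA\Tfg$. So any $\tau\in\End_{\bA\Sc_\g}(\bA\Tfg)$ can be written as
$\sigma\circ\bA\Phi(s)$ with $\sigma\in\End_{\bA\Sc_\g}(\bA\Tfg)$. Applying \eqref{key} to
$\sigma$, we obtain
\[
\tau(z)=\sigma(s*z)=\Big(\sum_i\sigma(x_i)*x_i^t\Big)*z\qquad\text{for all }z\in\bA\Tfg .
\]
Thus $\tau\in\bA\Phi(\bA\Sc_\ff)$. The second equality follows by transposition.
\end{proof}

\section{Howe dualities for quantum groups and $\imath$quantum groups}
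\label{sec:classical}

\subsection{Flag varieties of types A, B and C}
Fix $d$. In type A, let $G=\mathrm{GL}_d(\F_\q)$, and let $\sF_{n,d}$ be the set of chains
of subspaces $0=V_0\subset V_1\subset\cdots\subset V_n=\F_\q^d$.

In type B (resp.~C), take $\q$ odd, and let $G$ be the special orthogonal group of
$V=\F_\q^{2d+1}$ (resp.~the symplectic group of $V=\F_\q^{2d}$). Put
\begin{align*}
\sF^\jmath_{n,d}&=\{0=V_0\subset V_1\subset\cdots\subset V_{2n+1}=V
\mid V_i^\perp=V_{2n+1-i}\text{ for all }i\},\\
\sF^\imath_{n,d}&=\{(V_i)\in\sF^\jmath_{n,d}\mid \dim V_n=d\}.
\end{align*}

To treat all cases together, let the superscripts $\mathfrak{b},\mathfrak{c}$ be empty in
type A and belong to $\{\imath,\jmath\}$ in types B and C. The flags with a given
dimension vector form one $G$-orbit (by Witt's theorem in types B and C), and this orbit
is $G/P$ for a standard parabolic subgroup $P$. Hence Section~\ref{sec:general} applies
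with $\sF_\ff=\sF^{\mathfrak{b}}_{m,d}$ and $\sF_\g=\sF^{\mathfrak{c}}_{n,d}$. We write
$\Sc^{\mathfrak{b}}_{m,d}$, $\T^{\mathfrak{bc}}_{m|n,d}$ and $\Sc^{\mathfrak{c}}_{n,d}$
for $\Sc_\ff$, $\Tfg$ and $\Sc_\g$.

\subsection{Double centralizer property}
Let $\qU_n=U_q(\mathfrak{gl}_n)$, and let $\qU^\jmath_n\subset\qU_{2n+1}$ and
$\qU^\imath_n\subset\qU_{2n}$ be the $\imath$quantum groups of type AIII/IV, all over
$\mathbb{A}$ (see \cite[\S\S3.4, 4.4, 4.5]{LX22} for the generators). There are surjective
algebra homomorphisms
\[
\kappa^{\mathfrak{b}}_{n,d}:\qU^{\mathfrak{b}}_n\twoheadrightarrow
\bA\Sc^{\mathfrak{b}}_{n,d}.
\]
They come from \cite[\S5]{BLM90} in type A and from \cite[\S4 and Appendix]{BKLW18} in
type B. The Schur algebras of type C are isomorphic to those of type B by
\cite[\S6]{BKLW18}. As in \cite{LX22}, these homomorphisms define the left
$\qU^{\mathfrak{b}}_m$-action and the right $\qU^{\mathfrak{c}}_n$-action on
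$\bA\T^{\mathfrak{bc}}_{m|n,d}$. We recover
\cite[Theorem~3.3, Theorem~4.3 and \S4.7]{LX22}.

\begin{cor}\label{groups}
For all $m,n,d$, the images of $\qU^{\mathfrak{b}}_m$ and $\qU^{\mathfrak{c}}_n$ in
$\End_{\mathbb{A}}(\bA\T^{\mathfrak{bc}}_{m|n,d})$ are each other's centralizers.
\end{cor}
\begin{proof}
By surjectivity, these images are $\bA\Phi(\bA\Sc^{\mathfrak{b}}_{m,d})$ and
$\bA\Psi(\bA\Sc^{\mathfrak{c}}_{n,d})$. Now apply Theorem~\ref{generic}.
\end{proof}

\begin{thebibliography}{BKLW18}

\bibitem[BKLW18]{BKLW18}
H.~Bao, J.~Kujawa, Y.~Li and W.~Wang,
\emph{Geometric Schur duality of classical type},
Transform. Groups \textbf{23} (2018), 329--389.

\bibitem[Ba07]{Ba07}
P.~Baumann,
\emph{The $q$-Weyl group of a $q$-Schur algebra}, preprint,
\url{https://irma.math.unistra.fr/~baumann/qWeylqSchur2.pdf}.

\bibitem[BLM90]{BLM90}
A.~Beilinson, G.~Lusztig and R.~MacPherson,
\emph{A geometric setting for the quantum deformation of $GL_n$},
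Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[FMZ24]{FMZ24}
Z.~Fan, H.~Ma and Z.~Zhang,
\emph{Mirabolic Howe duality}, arXiv:2412.04136.

\bibitem[FL02]{FL02}
M.~Frank and D.~R.~Larson,
\emph{Frames in Hilbert $C^*$-modules and $C^*$-algebras},
J. Operator Theory \textbf{48} (2002), 273--314.

\bibitem[GL92]{GL92}
I.~Grojnowski and G.~Lusztig,
\emph{On bases of irreducible representations of quantum $GL_n$},
Contemp. Math. \textbf{139} (1992), 167--174.

\bibitem[Ho89]{Ho89}
R.~Howe,
\emph{Remarks on classical invariant theory},
Trans. Amer. Math. Soc. \textbf{313} (1989), 539--570.

\bibitem[La99]{La99}
T.~Y.~Lam,
\emph{Lectures on modules and rings},
Graduate Texts in Mathematics \textbf{189}, Springer, 1999.

\bibitem[LW22]{LW22}
L.~Luo and W.~Wang,
\emph{The $q$-Schur algebras and $q$-Schur dualities of finite type},
J. Inst. Math. Jussieu \textbf{21} (2022), 129--160; arXiv:1710.10375.

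\bibitem[LX22]{LX22}
L.~Luo and Z.~Xu,
\emph{Geometric Howe dualities of finite type},
Adv. Math. \textbf{410} (2022); arXiv:2109.10537.

\bibitem[LXY24]{LXY24}
L.~Luo, Z.~Xu and Y.~Yang,
\emph{Geometric construction of Schur algebras}, arXiv:2411.18273.

\bibitem[LXY26]{LXY26}
L.~Luo, Z.~Xu and Y.~Yang,
\emph{K-theoretic construction of affine quantum Schur algebras and iquantum groups with
unequal parameters}, arXiv:2606.15722.

\bibitem[Po09]{Po09}
G.~Pouchin,
\emph{A geometric Schur--Weyl duality for quotients of affine Hecke algebras},
J. Algebra \textbf{321} (2009), 230--247.

\bibitem[W01]{W01}
W.~Wang,
\emph{Lagrangian construction of the $(gl_n,gl_m)$-duality},
Commun. Contemp. Math. \textbf{3} (2001), 201--214; arXiv:math/9907154.

\bibitem[Z03]{Z03}
R.~B.~Zhang,
\emph{Howe duality and the quantum general linear group},
Proc. Amer. Math. Soc. \textbf{131} (2003), 2681--2692.

\end{thebibliography}

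\end{document}
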